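\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pm}{\Psi_{\min}}
\newcommand{\xm}{x_{\max}}

\title[A sharp threshold in Cram\'er's theorem]{A sharp threshold in Cram\'er's theorem\\ for subgraph counts and other\\ Rademacher polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

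\begin{document}
\begin{abstract}
We study the number of hyperedges that a random set induces in an edge-transitive hypergraph. We prove that a Gaussian tail bound on the logarithmic scale, at a single point $y$, implies Cram\'er's exact tail asymptotics at all points up to $(1-\eps)y$. Consequently there is a sharp threshold. Below it, Cram\'er's formula has relative error tending to zero. Above it, the normal approximation is wrong by an exponential factor. The proof uses a random-cluster representation of the tilted measure. We apply the result to subgraph counts in the sparse Erd\H{o}s--R\'enyi random graph and to arithmetic progressions in random sets, and in both cases we locate the threshold up to a factor $\log(1/p)$.
\end{abstract}
\maketitle

\section{Introduction and applications}

Let $W_n$ be the standardized sum of $n$ i.i.d.\ random variables with a finite exponential moment, and let $\Phi$ be the standard normal distribution function. Cram\'er's theorem \cite{Cr38}, in the form given in \cite[Chapter~VIII]{Pe75}, states that
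\begin{equation}\label{eq:classical}
\frac{\Pp(W_n>x)}{1-\Phi(x)}=\exp\Big(\frac{x^3}{\sqrt n}\,L\Big(\frac{x}{\sqrt n}\Big)\Big)\Big(1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big),\qquad 0\le x=o(\sqrt n),
\end{equation}
where the Cram\'er series $L$ is determined by the cumulants. In particular, the ratio tends to $1$ for $x=o(n^{1/6})$.

Butzek, Eichelsbacher and Redno\ss\ \cite{BER} used the Malliavin--Stein method to bound this ratio for non-linear functionals of Rademacher random variables, with subgraph counts as a main application. This raises the question of how far a formula like \eqref{eq:classical} really holds for such functionals. Non-linearity creates an obstruction. A small structure, such as a clique in a random graph, can produce a given deviation more cheaply than a Gaussian fluctuation. For i.i.d.\ summands with stretched exponential tails, the analogous competition with one large summand was analysed by Nagaev \cite{Na69}.

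We show, for a class of polynomials that contains all subgraph counts, that Cram\'er's formula is exact up to the point where the Gaussian rate $x^2/2$ itself becomes wrong. There is no intermediate regime in which the rate is right and the formula fails. The general statements are Theorems~\ref{thm:main} and~\ref{thm:threshold}.

To state the applications, let $W$ be a standardized function of $N$ independent Rademacher variables, with cumulants $\kappa_k$. Put $\ell:=\lceil\log N\rceil$ and
\begin{equation}\label{eq:T}
\Lambda(z):=\sum_{k=2}^{\ell+1}\frac{\kappa_k}{k!}z^k,\qquad
T(x):=(1-\Phi(x))\exp\Big(\frac{x^2}{2}+\Lambda(\theta_x)-x\theta_x\Big),
\end{equation}
where $\theta_x\in[0,2x]$ solves $\Lambda'(\theta_x)=x$. The solution exists and is unique whenever we use it. The exponent in \eqref{eq:T} is the Cram\'er correction formed from the first $\ell+1$ cumulants, and it starts with $\kappa_3x^3/6$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

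\subsection{Application to subgraph counts in the Erd\H{o}s--R\'enyi random graph}

Let $H$ be a fixed graph with a vertex of degree at least two and no isolated vertices. Let $W$ be the standardized number of copies of $H$ in $G(n,p)$, so that $N=\binom n2$. Below, $F$ runs over the subgraphs of $H$ with at least one edge and no isolated vertices. We write $v_F$ and $e_F$ for the numbers of vertices and edges of $F$, and
\[
\Psi_F:=n^{v_F}p^{e_F},\qquad \Pm:=\min_F\Psi_F .
\]
For $p\le1/2$, Ruci\'nski \cite{Ru88} proved that $W$ is asymptotically normal exactly when $\Pm\to\infty$. The quantity $\Pm$ plays the role of $n$ in \eqref{eq:classical}.

For fixed $p$, exact tail asymptotics are due to F\'eray, M\'eliot and Nikeghbali \cite{FMN}. For $p\to0$, relative errors were bounded by Fang, Luo and Shao \cite{FLS}, by Zhang \cite{Zh}, and in \cite{BER}. For $p\le 1/2$, the last two papers give
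\begin{equation}\label{eq:old}
\frac{\Pp(W>x)}{1-\Phi(x)}=1+O\Big(\frac{1+x^3}{\sqrt{\Pm}}\Big)\quad\text{for}\quad 0\le x\le c\min\Big\{\Pm^{1/6},\frac{n^2p^{e_H}}{\sqrt{\Pm}}\Big\}.
\end{equation}
For triangles this interval shrinks to a point once $p\ll n^{-2/5}$. The recent theorems for locally dependent sums \cite{LZ,LLL,CZZ} depend on the sizes of the dependency neighbourhoods, and they also lose powers of $p$.

More is known about $\log\Pp(W>x)$, see \cite{DE,GGS}. In particular, Alvarado, Gon\c{c}alves de Oliveira and Griffiths \cite{AOG} treat triangles with $p\gg\sqrt{(\log n)/n}$. They obtain the Gaussian rate for all deviations of smaller order than those caused by a clique, a star or a hub. See also \cite{LPY} for local large deviations of triangle counts.

Let $\alpha_F$ be the fractional independence number of $F$. This is the maximum of $\sum_v w_v$ over weights $w_v\in[0,1]$ with $w_u+w_v\le1$ on every edge. With $a_F:=\Psi_F/\sqrt{\Pm}$, define
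\begin{equation}\label{eq:xH}
x_F^\circ:=\max\Big\{a_F^{1/(2\alpha_F-1)},\ \big(a_Fn^{v_F-2\alpha_F}\big)^{1/(2v_F-2\alpha_F-1)}\Big\},\qquad x_H:=\min_F x_F^\circ .
\end{equation}

\begin{theorem}[Subgraph counts: sharp threshold]\label{thm:sub}
Assume that $\Pm\ge(\log n)^{40e_H}$ and $p\le(\log n)^{-7e_H}$. There are constants $c,C>0$, depending only on $H$, and a number $x_c=x_c(H,n,p)$ such that the following holds for every $\eps\in(0,1)$ and all $n\ge n_0(H,\eps)$.
\begin{enumerate}
\item[(i)] For $0\le x\le(1-\eps)x_c$,
\[
\Big|\frac{\Pp(W>x)}{T(x)}-1\Big|\le C\,\frac{(1+x)(\log n)^{e_H}}{\sqrt{\Pm}},
\]
and the right-hand side tends to $0$ uniformly in this range.
\item[(ii)] For $(1+\eps)x_c\le x\le c\sqrt{\Pm}$,
\[
\frac{\Pp(W>x)}{1-\Phi(x)}\ge \exp(c\,\eps^2x^2).
\]
\item[(iii)] $c\,x_H\le x_c\le C\,x_H\log(1/p)$.
\end{enumerate}
\end{theorem}

This determines the zone of normal convergence.

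\begin{corollary}[Subgraph counts: normal zone]\label{cor:zone}
In the setting of Theorem~\ref{thm:sub}, let $0\le x_n\le c\sqrt{\Pm}$ be such that $x_n/x_c$ stays bounded away from $1$. Then
\[
\frac{\Pp(W>x_n)}{1-\Phi(x_n)}\longrightarrow1
\]
if and only if $x_n=o(\Pm^{1/6})$ and $x_n<x_c$ for all large $n$.
\end{corollary}

\begin{example}
For triangles, \eqref{eq:xH} gives
\[
x_H=\begin{cases}
(np)^{3/4}, & p\le n^{-1/2},\\
np^{5/4}, & n^{-1/2}\le p\le n^{-4/9},\\
n^{2/3}p^{1/2}, & n^{-4/9}\le p\le n^{-1/3},\\
np^{3/2}, & n^{-1/3}\le p .
\end{cases}
\]
The last three cases correspond to the clique, the star and the hub of \cite{AOG}. In all four cases $x_H\ge\Pm^{1/4}$. So the normal zone is $x=o(\Pm^{1/6})$, as in the classical theorem, and Cram\'er's formula continues far beyond it.
\end{example}

\begin{example}
Let $H=K_5$ and $p=n^{-\beta}$ with $1/3<\beta<1/2$. Then $\Pm=n^5p^{10}$ and $x_H\le\Pm^{1/8}$. The normal approximation breaks down by an exponential factor long before $\Pm^{1/6}$. Hence the second restriction in \eqref{eq:old} cannot simply be dropped.
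\end{example}

\begin{remark}\label{rem:dense}
For every $p\le1/2$ with $\Pm\ge(\log n)^{40e_H}$, the estimate in (i) holds for
\[
0\le x\le\min\{c\,x_H,\ \sqrt{\Pm}/(\log n)^{6e_H}\}.
\]
We do not treat the case in which $\Pm$ is smaller than this power of $\log n$, and we do not compute $x_c$ more precisely than in (iii). The error in (i) exceeds the classical one by a power of $\log n$.
\end{remark}

\subsection{Application to arithmetic progressions}

Let $k\ge3$ and let $N$ be prime. Keep each element of $\mathbb Z/N\mathbb Z$ independently with probability $p$. The number of $k$-term arithmetic progressions in the resulting set has variance $\sigma^2\asymp N^2p^k+N^3p^{2k-1}$. Let $W$ be its standardization. Moderate deviations on the logarithmic scale were studied in \cite{FGSS,GKS}. For progressions in $\{1,\dots,N\}$, Harel, Mousset and Samotij \cite{HMS24} found the logarithmic asymptotics in the Gaussian, Poisson and localised regimes. Our result concerns the probability itself.

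\begin{theorem}[Arithmetic progressions]\label{thm:AP}
Assume that $N^2p^k\ge(\log N)^{20k}$ and $p\le(\log N)^{-20k}$. Then the conclusions of Theorem~\ref{thm:sub} hold with $n$, $e_H$, $\Pm$ and $x_H$ replaced by $N$, $k$, $\min\{Np,N^2p^k\}$ and $\sigma^{1/3}$. The constants depend only on $k$.
\end{theorem}

The proofs rest on the exponential tilt of $W$, cut off at the level $y$ where a logarithmic bound is known. We represent this tilt as a random-cluster model, in the manner of Edwards and Sokal \cite{ES}. Clusters whose support noticeably raises the mean of $W$ are excluded by a first-moment inequality. All other clusters have polynomial total weight at one value of the tilt, so their weight decays exponentially in their size at any smaller value. The conclusion resembles the sharpness of the percolation transition \cite{Me86,AB}. Once large clusters are excluded, equations of Kirkwood--Salsburg type \cite{Ru69} give a differential equation for the characteristic function, which we use as in Tikhomirov's method \cite{Ti}. Describing upper tails by planted structures goes back to \cite{JOR} and was developed in \cite{HMS22}.

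Section~2 introduces the general setting and the tools. Section~3 states the general results and proves the main one. Section~4 locates the threshold, and Section~5 contains the proofs of the applications.

\section{Preliminaries}

Let $V$ be a set of $N$ \emph{sites}. Let $\Hh$ be a non-empty family of $d$-element subsets of $V$, called \emph{hyperedges}, where $d\ge2$. We assume throughout that $\Hh$ is \emph{edge-transitive}: any hyperedge can be mapped to any other by a permutation of $V$ that preserves $\Hh$. Besides the two applications above, this covers subgraph counts in random hypergraphs and $d$-runs on a cycle.

Attach to the sites independent Rademacher variables that equal $+1$ with probability $p\le1/2$. Let $\omega$ be the set of sites with value $+1$, and put $\xi_U:=\one\{U\subset\omega\}$. Define
\[
X=X(\omega):=\sum_{A\in\Hh}\xi_A,\qquad \mu:=\E X,\qquad \sigma^2:=\operatorname{Var}X,\qquad W:=\frac{X-\mu}{\sigma},
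\]
\[
\Psi:=\frac{\mu^2}{\sigma^2},\qquad \ell:=\lceil\log N\rceil,\qquad \xm:=\frac{\sqrt\Psi}{\ell^{5d}} .
\]
In Sections~2--4 all constants depend only on $d$, we assume $\Psi\ge4$, and $N$ is larger than a constant $N_0(d)$. The letters $A,A',A_i$ denote hyperedges. We write $\E[Y;B]$ for $\E[Y\one_B]$.

\subsection{Planting}
For every $U\subset V$ and every function $f$,
\begin{equation}\label{eq:plant}
\E[\xi_Uf(\omega)]=p^{|U|}\,\E f(\omega\cup U).
\end{equation}
The \emph{gain} of $U$ is $g(U):=\E X(\omega\cup U)-\mu$. Put also
\[
\bar g(U):=\sum_{A\cap U\ne\emptyset}p^{|A\setminus U|},\qquad g_0(U):=\sum_{A\cap U\neq\emptyset}p^d .
\]
Then $g=\bar g-g_0$. Since $p\le1/2$, we have
\begin{equation}\label{eq:g}
g_0(U)\le g(U),\qquad g(U)\le\bar g(U)\le2g(U).
\end{equation}
By transitivity, $\Delta:=g(A)\ge1/2$ and $\Delta_0:=g_0(A)\le\Delta$ do not depend on $A$. Summing covariances gives
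\begin{equation}\label{eq:var}
\sigma^2=\mu\Delta,\qquad \sigma=\Delta\sqrt\Psi,\qquad \sum_{A\cap A'\ne\emptyset}p^{|A\cup A'|}=\mu(\Delta+\Delta_0),
\end{equation}
where the sum is over ordered pairs. Moreover $\Psi\le2\mu\le(Np)^d$. Thus $p\ge1/N$, $\Psi\le N^d$ and $\sigma\ge1$.

If $\emptyset\ne S\subset A'$, then $\sum_{A\supset S}p^{|A\setminus S|}\le\bar g(A')\le2\Delta$. Splitting $\bar g(U)$ according to $S=A\cap U$ yields
\begin{equation}\label{eq:crude}
\bar g(U)\le2\Delta|U|^d .
\end{equation}
Summing over $A_j,A_{j-1},\dots,A_1$ in turn, we obtain
\begin{equation}\label{eq:chain}
\sum_{A_1,\dots,A_j}p^{|(A_1\cup\dots\cup A_j)\setminus S|}\le\big(2\Delta(|S|+dj)^d\big)^j,
\end{equation}
where the sum runs over sequences in which each $A_i$ meets $S\cup A_1\cup\dots\cup A_{i-1}$.

\subsection{A linear system for the cumulants}
For $S\subset V$ let
\[
J_S:=X(\omega\cup S)-X(\omega)=\sum_{A\cap S\ne\emptyset}(\xi_{A\setminus S}-\xi_A),\qquad \bar J_S:=\sum_{A\cap S\neq\emptyset}\xi_{A\setminus S}.
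\]
Then $0\le J_S\le\bar J_S$. Multiplying out, write $J_S^j=\sum_{S'}c_j(S,S')\xi_{S'}$, where $|S'|\le dj$. Fix $k\ge1$ and put
\[
r_k:=\frac{\sqrt\Psi}{4(3dk)^d}.
\]
For $|S|\le dk$ and $1\le j\le k+1$, the bound \eqref{eq:chain} gives
\begin{equation}\label{eq:J}
\sum_{S'}|c_j(S,S')|\,p^{|S'|}\le2^j\,\E\bar J_S^j\le(\sigma/r_k)^j .
\end{equation}
Let $M_k(z)$ be the matrix, indexed by the sets of at most $dk$ sites, with entries
\[
M_k(z)(S,S'):=\sum_{j=1}^k\frac{(z/\sigma)^j}{j!}\,c_j(S,S')\,p^{|S'|}.
\]
By \eqref{eq:plant}, every function $f$ satisfies
\begin{equation}\label{eq:KS}
\E\Big[f(\omega)\sum_{j=0}^k\frac{(zJ_S/\sigma)^j}{j!}\Big]=\E f(\omega)+\sum_{S'}M_k(z)(S,S')\,\E f(\omega\cup S').
\end{equation}
For $|z|\le r_k/3$, the absolute row sums of $M_k(z)$ are at most $e^{1/3}-1<1/2$, by \eqref{eq:J}. Hence the vector
\[
u^{(k)}(z):=(I-M_k(z))^{-1}(1,\dots,1)^{\top}
\]
is analytic on this disc, and $|u^{(k)}_S(z)-1|\le1$ for all $S$. We put $\rho:=e^{-3d}r_\ell/3$, so that $\rho\asymp\sqrt\Psi/\ell^d$.

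\begin{lemma}\label{lem:cum}
For $|z|\le\rho$ and $A\in\Hh$,
\[
\big|\sqrt\Psi\,(u_A^{(\ell)}(z)-1)-\Lambda'(z)\big|\le N^{-5d/2},\qquad |\Lambda'''(z)|\le\frac C{\sqrt\Psi},\qquad|\Lambda''''(z)|\le\frac C\Psi .
\]
\end{lemma}

\begin{proof}
Let $m_S(z):=\E e^{zW(\omega\cup S)}=\E[e^{zW}e^{zJ_S/\sigma}]$. Taking $f=e^{zW}$ in \eqref{eq:KS} gives
\[
m_S/m_\emptyset=u^{(k)}_S+O(z^{k+1})\qquad\text{as }z\to0.
\]
By \eqref{eq:plant} and transitivity, $(\log m_\emptyset)'=\sqrt\Psi\,(m_A/m_\emptyset-1)$. So for $j\le k$ the coefficient of $z^j$ in $\sqrt\Psi\,(u_A^{(k)}-1)$ is $\kappa_{j+1}/j!$.

By Cauchy's estimate, the coefficient of $z^j$ in $u_A^{(k)}-1$ is at most $(3/r_k)^j$ in modulus, for every $j$. With $k=\ell$, the first quantity in the lemma is therefore at most $\sqrt\Psi\sum_{j>\ell}e^{-3dj}\le N^{-5d/2}$. With $j=k$ we get $|\kappa_{k+1}|/k!\le\sqrt\Psi\,(3/r_k)^k$. Since $3\rho/r_k\le e^{-3d}$ for $k\le\ell$,
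\[
|\Lambda'''(z)|\le\sum_{k\ge2}k^2\sqrt\Psi\,(3/r_k)^2e^{-3d(k-2)}\le C/\sqrt\Psi .
\]
The fourth derivative is bounded in the same way.
\end{proof}

In particular, $\Lambda''(z)=1+O(|z|/\sqrt\Psi)$ for $|z|\le\rho$. For $0\le x\le\xm$, the number $\theta_x$ in \eqref{eq:T} is therefore well defined, and $\theta_x=x-\kappa_3x^2/2+O(x^3/\Psi)$. The derivative of $x\theta_x-\Lambda(\theta_x)$ is $\theta_x$, so
\begin{equation}\label{eq:Texp}
\log\frac{T(x)}{1-\Phi(x)}=\frac{\kappa_3x^3}6+O\Big(\frac{x^4}\Psi\Big),\qquad |\kappa_3|\le\frac{C}{\sqrt\Psi}.
\end{equation}

\subsection{Clusters}
Fix $\tau\ge0$ and put $\lambda:=e^\tau-1$. Given $\omega$, declare each hyperedge contained in $\omega$ \emph{active} with probability $1-e^{-\tau}$, independently. A family $\Gamma\subset\Hh$ is \emph{connected} if its intersection graph is connected, and $U_\Gamma$ denotes the union of its members. The connected components of the family of active hyperedges are the \emph{clusters}. There are at most $N$ of them.

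For $U\supset U_\Gamma$, let $\mathcal E(\Gamma,U)$ be the event that $U\subset\omega$ and that the active hyperedges meeting $U$ are exactly those of $\Gamma$. Its conditional probability given $\omega$ is
\begin{equation}\label{eq:cluster}
\xi_U\,\lambda^{|\Gamma|}\,e^{-\tau(X(\omega)-X(\omega\setminus U))}.
\end{equation}
A connected family $\Gamma$ is a cluster if and only if $\mathcal E(\Gamma,U_\Gamma)$ occurs.

\section{Main results}

\begin{theorem}[From the logarithmic scale to exact asymptotics]\label{thm:main}
Let $1/\ell\le\eps\le1$ and $\ell^3\le y\le\xm$. Assume that
\begin{equation}\label{eq:hyp}
\Pp(W>y)\le\exp\Big(-(1-10^{-7}\eps^2)\frac{y^2}2\Big).
\end{equation}
Then, for all $0\le x\le(1-\eps)y$,
\begin{equation}\label{eq:exact}
\Pp(W>x)=T(x)\Big(1+O\Big(\frac{(1+x)\ell^d}{\sqrt\Psi}\Big)\Big).
\end{equation}
\end{theorem}

The error term in \eqref{eq:exact} is $O(\ell^{-4d})$. To state the consequence of this theorem, define
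\[
x_c:=\inf\{x\in[0,\xm]:\Pp(W>x)>2T(x)\},\qquad
x_*:=\min_{U:\,g(U)>0}\ \max\Big\{\sqrt{|U|},\ \frac{\sigma|U|}{g(U)}\Big\},
\]
with $x_c:=\xm$ if the first set is empty. Roughly, $x_*$ is the first $x$ for which $x^2$ planted sites can raise $W$ by $x$.

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $\Psi\ge\ell^{16d}$ and $4/\ell\le\eps\le1$. Then the following hold.
\begin{enumerate}
\item[(i)] The formula \eqref{eq:exact} holds for $0\le x\le(1-\eps)x_c$.
\item[(ii)] $\Pp(W>x)\ge\exp(-(1-10^{-9}\eps^2)x^2/2)$ for $(1+\eps)x_c\le x\le\xm$.
\item[(iii)] $\min\{x_*/(60d),\,\xm/2\}\le x_c\le40\,x_*\log(1/p)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:threshold} is proved in Section~4. The rest of this section proves Theorem~\ref{thm:main}, whose assumptions are in force from now on. Put
\[
\delta:=10^{-7}\eps^2,\qquad \alpha:=\frac\eps{400},\qquad \eta:=\frac y{\sqrt\Psi},\qquad
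\theta_1:=\Big(1-\frac\eps2\Big)y,\qquad\theta_2:=\Big(1-\frac{3\eps}4\Big)y .
\]
We will use that
\[
12\delta\le\alpha^2,\qquad \eta\le\ell^{-5d}\le\delta/6,\qquad \delta y^2\ge10^{-7}\ell^4 .
\]
By the last inequality, $e^{-c\delta y^2}$ is much smaller than any quantity of the form $N^{-O(\ell)}$.

For $z\in\mathbb C$ and $0\le\theta\le2y$ define
\[
Z(z):=\E[e^{zW};W\le y],\qquad d\Q_\theta:=\frac{e^{\theta W}\one\{W\le y\}}{Z(\theta)}\,d\Pp ,
\]
and write $\E_\theta$ for expectation under $\Q_\theta$. Under $\Q_\theta$ we activate hyperedges with parameter $\tau:=\theta/\sigma$. Note that $\tau\Delta=\theta/\sqrt\Psi\le2\eta$, so $\tau\le1$ and $\lambda\le2\tau$. By \eqref{eq:cluster} and \eqref{eq:plant},
\begin{equation}\label{eq:FK}
\Q_\theta(\mathcal E(\Gamma,U))=\lambda^{|\Gamma|}p^{|U|}\,\E_\theta\big[e^{-\tau(X(\omega)-X(\omega\setminus U))};W(\omega\cup U)\le y\big]\le\lambda^{|\Gamma|}p^{|U|}.
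\end{equation}
Conditionally on $\mathcal E(\Gamma,U)$, the law of $\omega$ is the probability measure $\nu_{\theta,U}$ with $\Pp$-density proportional to
\[
\xi_U\,e^{\tau X(\omega\setminus U)}\,\one\{W\le y\}.
\]
In particular $\nu_{\theta,\emptyset}=\Q_\theta$. The influence of the cut-off is measured by the event
\[
B:=\{\omega: W(\omega\cup S)>y\text{ for some }S\text{ with }|S|\le d\}.
\]

We need five lemmas. The first says that the gain of a planted set adds to the Gaussian shift.

\begin{lemma}\label{lem:first}
Let $0\le\theta\le2y$, let $U\subset V$ satisfy $W(U)\le y$, and put $\nu:=\nu_{\theta,U}$. Then
\[
\E_\nu W\ge\theta+\frac{g(U)}{2\sigma}-2\eta y-3N^{2d}\nu(B).
\]
\end{lemma}

\begin{proof}
Let $b:=\nu(B)$. For $S\subset V\setminus U$ put $J'_S:=X((\omega\cup S)\setminus U)-X(\omega\setminus U)$, so that $0\le J_S'\le N^d$. By \eqref{eq:plant},
\[
\nu(S\subset\omega)=p^{|S|}\,\E_\nu[e^{\tau J'_S};W(\omega\cup S)\le y].
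\]
For $|S|\le d$, the inequality $e^t\ge1+t$ gives
\begin{equation}\label{eq:nuS}
\nu(S\subset\omega)\ge p^{|S|}(1-b),\qquad
\nu(S\subset\omega)\ge p^{|S|}\big(1-b+\tau\E_\nu J'_S-\tau bN^d\big).
\end{equation}
Use the first bound with $S=A\setminus U$ if $A$ meets $U$, and the second with $S=A$ otherwise. This yields
\[
\E_\nu X\ge\mu+g(U)+\tau p^d\sum_{A\cap U=\emptyset}\E_\nu J'_A-2bN^{2d}.
\]
For $A$ disjoint from $U$, we have $J'_A=\sum(\xi_{A'\setminus A}-\xi_{A'})$, where the sum is over all $A'$ that meet $A$ and avoid $U$. By \eqref{eq:var}, the ordered intersecting pairs that avoid $U$ satisfy
\[
\sum p^{|A\cup A'|}\ge\mu(\Delta+\Delta_0)-2(\Delta+\Delta_0)g_0(U)\ge\mu(\Delta+\Delta_0)-4\Delta g(U).
\]
The subtracted terms $\xi_{A'}$ contribute at most $\Delta_0\E_\nu X\le\Delta_0(\mu+\sigma y)$. With the first bound in \eqref{eq:nuS} we obtain
\[
p^d\sum_{A\cap U=\emptyset}\E_\nu J'_A\ge\sigma^2-4\Delta g(U)-\Delta\sigma y-bN^{2d}.
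\]
The claim follows from $\tau\sigma=\theta$, $\tau\Delta\le2\eta\le1/8$ and $\sigma\ge1$.
\end{proof}

The second lemma is the point at which \eqref{eq:hyp} enters.

\begin{lemma}\label{lem:cutoff}
For $0\le\theta\le\theta_1$ and $S\subset V$,
\[
\Q_\theta(W(\omega\cup S)>y)\le N^{|S|}e^{-\alpha^2y^2},\qquad
\Q_\theta(W>\theta+\alpha y)\le e^{-\alpha^2y^2/4}.
\]
In particular, $\Q_\theta(B)\le N^{2d}e^{-\alpha^2y^2}$.
\end{lemma}

\begin{proof}
Put $h(\theta):=\log Z(\theta)-\theta^2/2$, so that $h'(\theta)=\E_\theta W-\theta$. By \eqref{eq:plant}, $\Pp(W(\omega\cup S)>y)\le N^{|S|}\Pp(W>y)$. Together with \eqref{eq:hyp} this gives, for $0\le\theta\le2y$,
\begin{equation}\label{eq:bdry}
\Q_\theta(W(\omega\cup S)>y)\le N^{|S|}\exp\Big(\frac{\delta y^2}2-\frac{(y-\theta)^2}2-h(\theta)\Big).
\end{equation}
If $h(\theta)\ge\delta y^2-(y-\theta)^2/2$, it follows that $\Q_\theta(B)\le N^{2d}e^{-\delta y^2/2}$. Since $\eta y\ge N^{-d}$, Lemma~\ref{lem:first} with $U=\emptyset$ shows that
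\begin{equation}\label{eq:mono}
h(\theta)\ge\delta y^2-\frac{(y-\theta)^2}2\quad\Longrightarrow\quad h'(\theta)\ge-3\eta y .
\end{equation}

Suppose that $h(\theta_0)>2\delta y^2$ for some $\theta_0\le y$. As $6\eta y^2\le\delta y^2$, the implication \eqref{eq:mono} keeps $h$ above $\delta y^2$ on all of $[\theta_0,2y]$. Then $\E_{2y}W\ge2y-3\eta y>y$, which is impossible. Hence
\[
h\le2\delta y^2\quad\text{on }[0,y].
\]
For $\theta\le\theta_1$, the condition in \eqref{eq:mono} holds whenever $h(\theta)\ge-\delta y^2$. Since $h(0)\ge-1$ and $1+3\eta y^2<\delta y^2$, we conclude that
\[
h\ge-\delta y^2\quad\text{on }[0,\theta_1].
\]
The first claim now follows from \eqref{eq:bdry}. For the second, note that $\theta+\alpha y\le y$. By Chernoff's bound,
\[
\Q_\theta(W>\theta+\alpha y)\le\exp\big(h(\theta+\alpha y)-h(\theta)-\alpha^2y^2/2\big)\le\exp\big(3\delta y^2-\alpha^2y^2/2\big).\qedhere
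\]
\end{proof}

The third lemma is the central step.

\begin{lemma}[No large clusters]\label{lem:clusters}
Let $K:=20d\ell^3$. For $0\le\theta\le\theta_2$,
\[
\Q_\theta(\text{some cluster has more than $K$ hyperedges})\le N^{-3d\ell}.
\]
\end{lemma}

\begin{proof}
Call a connected family $\Gamma$ \emph{heavy} if $g(U_\Gamma)>8\alpha\sigma y$, and \emph{light} otherwise.

\textbf{Heavy clusters.} Let $B':=B\cup\{W>\theta+\alpha y\}$. Let $\Gamma$ be heavy and a cluster with positive probability, and put $\nu:=\nu_{\theta,U_\Gamma}$. By Lemma~\ref{lem:first}, and because $W\le y$ under $\nu$,
\[
\theta+3\alpha y-3N^{2d}\nu(B')\le\E_\nu W\le\theta+\alpha y+y\,\nu(B').
\]
Hence $\nu(B')\ge1/(4N^{2d})$. There are at most $N$ clusters, so Lemma~\ref{lem:cutoff} gives
\begin{align*}
\sum_{\Gamma\text{ heavy}}\Q_\theta(\Gamma\text{ is a cluster})
&\le4N^{2d}\sum_\Gamma\Q_\theta(\Gamma\text{ is a cluster},\,B')\\
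&\le4N^{2d+1}\Q_\theta(B')\le\tfrac12N^{-3d\ell}.
\end{align*}

\textbf{Light clusters.} We first work under $\Q:=\Q_{\theta_1}$, with parameters $\tau_1$ and $\lambda_1$. By transitivity,
\[
\Q(A\subset\omega)=\frac{\E_{\theta_1}X}{|\Hh|}\le\frac{\mu+\sigma y}{|\Hh|}\le2p^d .
\]
For $S\subset A$, planting $A\setminus S$ as in \eqref{eq:plant} gives
\[
\Q(A\subset\omega)\ge p^{|A\setminus S|}\big(\Q(S\subset\omega)-\Q(B)\big).
\]
Since $\Q(B)\le N^{-d}$, we get $\Q(S\subset\omega)\le3p^{|S|}$ for every subset $S$ of a hyperedge.

Let $\Gamma$ be light and $U:=U_\Gamma$. These bounds and \eqref{eq:g} imply
\begin{align*}
\E_{\theta_1}[X(\omega\cup U)-X(\omega)]&\le3\bar g(U)\le48\alpha\sigma y,\\
\tau_1\E_{\theta_1}[X(\omega)-X(\omega\setminus U)]&\le2\tau_1g_0(U)\le2\tau_1\Delta_0|\Gamma|\le2\eta|\Gamma| .
\end{align*}
By Markov's inequality and Lemma~\ref{lem:cutoff}, each of the three events
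\[
X(\omega\cup U)-X(\omega)\le192\alpha\sigma y,\qquad
\tau_1\big(X(\omega)-X(\omega\setminus U)\big)\le8\eta|\Gamma|,\qquad
W\le\theta_1+\alpha y
\]
fails with $\Q$-probability at most $1/4$. On their intersection, $W(\omega\cup U)\le\theta_1+193\alpha y\le y$. So \eqref{eq:FK} yields
\[
\Q(\Gamma\text{ is a cluster})\ge\tfrac14\,\lambda_1^{|\Gamma|}p^{|U_\Gamma|}e^{-8\eta|\Gamma|}.
\]
Summing over $\Gamma$, we obtain
\begin{equation}\label{eq:light}
\sum_{\Gamma\text{ light}}\lambda_1^{|\Gamma|}p^{|U_\Gamma|}e^{-8\eta|\Gamma|}\le4N .
\end{equation}

Now let $\theta\le\theta_2$. By convexity of the exponential function, $\lambda/\lambda_1\le\theta/\theta_1\le1-\eps/4$. By \eqref{eq:FK} and \eqref{eq:light}, the $\Q_\theta$-probability of a light cluster with more than $K$ hyperedges is at most
\[
4N\big((1-\eps/4)e^{8\eta}\big)^K\le4Ne^{-\eps K/5}\le4Ne^{-4d\ell^2}\le\tfrac12N^{-3d\ell}.\qedhere
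\]
\end{proof}

\begin{lemma}\label{lem:local}
For $0\le\theta\le\theta_2$ and $|S|\le3d\ell$, we have $\Q_\theta(S\subset\omega)\le3p^{|S|}$.
\end{lemma}

\begin{proof}
Suppose that $S\subset\omega$ and that no cluster has more than $K$ hyperedges. Let $\Gamma$ be the union of the clusters that meet $S$. Then $\mathcal E(\Gamma,S\cup U_\Gamma)$ occurs and $|\Gamma|\le|S|K=O(\ell^4)$. Moreover, $\Gamma$ can be ordered as in \eqref{eq:chain}. By \eqref{eq:FK}, \eqref{eq:chain} and Lemma~\ref{lem:clusters},
\[
\Q_\theta(S\subset\omega)\le N^{-3d\ell}+p^{|S|}\sum_{0\le j\le|S|K}\big(2\lambda\Delta(|S|+dj)^d\big)^j .
\]
Here $2\lambda\Delta(|S|+dj)^d=O(\eta\ell^{4d})\le1/2$ and $N^{-3d\ell}\le p^{|S|}$.
\end{proof}

\begin{lemma}[Differential equation]\label{lem:ode}
If $|z|\le\rho$ and $\theta:=\operatorname{Re}z\in[0,\theta_2]$, then
\[
|Z'(z)-\Lambda'(z)Z(z)|\le N^{-2d}Z(\theta).
\]
\end{lemma}

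\begin{proof}
For $|S|\le d\ell$ put
\[
Z_S:=\E[e^{zW(\omega\cup S)};W(\omega\cup S)\le y]=\E[e^{zW}e^{zJ_S/\sigma};W(\omega\cup S)\le y].
\]
Let $P_S:=\sum_{j=0}^\ell(zJ_S/\sigma)^j/j!$. By \eqref{eq:KS} with $k=\ell$ and $f=e^{zW}\one\{W\le y\}$,
\begin{equation}\label{eq:system}
Z_S=Z(z)+\sum_{S'}M_\ell(z)(S,S')\,Z_{S'}+R_S-R'_S,
\end{equation}
where
\[
R_S:=\E[e^{zW}(e^{zJ_S/\sigma}-P_S);W(\omega\cup S)\le y],\qquad
R_S':=\E[e^{zW}P_S;W\le y<W(\omega\cup S)].
\]

Since $|z|\le\sigma$, we have $|P_S|\le(\ell+1)N^{d\ell}$. Lemma~\ref{lem:cutoff} therefore gives $|R'_S|\le N^{-3d}Z(\theta)$.

For $\operatorname{Re}w\ge0$, the Taylor remainder of $e^w$ after the term of degree $\ell$ is at most $|w|^{\ell+1}e^{\operatorname{Re}w}$. The variable $\bar J_S$ does not depend on $\omega\cap S$. Hence, by \eqref{eq:plant},
\begin{align*}
|R_S|&\le(|z|/\sigma)^{\ell+1}\,\E\big[\bar J_S^{\ell+1}e^{\theta W(\omega\cup S)};W(\omega\cup S)\le y\big]\\
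&=(|z|/\sigma)^{\ell+1}\,Z(\theta)\,p^{-|S|}\,\E_\theta[\xi_S\bar J_S^{\ell+1}].
\end{align*}
The variable $\xi_S\bar J_S^{\ell+1}$ is a sum of monomials, each involving at most $3d\ell$ sites. By Lemma~\ref{lem:local} and \eqref{eq:J},
\[
|R_S|\le3(|z|/r_\ell)^{\ell+1}Z(\theta)\le N^{-3d}Z(\theta).
\]

The inverse of $I-M_\ell(z)$ has norm at most $2$ with respect to the maximum norm. So \eqref{eq:system} implies
\[
|Z_A-Z(z)u_A^{(\ell)}(z)|\le4N^{-3d}Z(\theta).
\]
By \eqref{eq:plant} and transitivity, $Z'(z)=\sqrt\Psi\,(Z_A-Z(z))$. The claim follows from Lemma~\ref{lem:cum} and $|Z(z)|\le Z(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0\le x\le(1-\eps)y$ and $\theta:=\theta_x$. Then $\theta=x(1+O(x/\sqrt\Psi))$, so $\theta\le\theta_2$ and $\theta\le\rho/2$. We have $Z(0)=1+O(N^{-d})$. Integrating Lemma~\ref{lem:ode} along the real axis gives
\begin{equation}\label{eq:Zreal}
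Z(\theta)=e^{\Lambda(\theta)}(1+O(N^{-d})).
\end{equation}

For $|t|\le\rho/2$, the function $\varphi(t):=Z(\theta+it)/Z(\theta)$ satisfies
\[
\varphi'(t)=i\Lambda'(\theta+it)\varphi(t)+O(N^{-2d}),\qquad\varphi(0)=1 .
\]
Since $\operatorname{Re}\Lambda''\ge3/4$ on the disc of radius $\rho$, the function $\operatorname{Re}\Lambda(\theta+it)$ decreases in $|t|$. Variation of constants therefore yields
\[
\varphi(t)=e^{\Lambda(\theta+it)-\Lambda(\theta)}+O(|t|N^{-2d}).
\]
Put $s^2:=\Lambda''(\theta)=1+O(x/\sqrt\Psi)$. By Lemma~\ref{lem:cum} and $\Lambda'(\theta)=x$,
\[
\big|\E_\theta e^{it(W-x)}-e^{-s^2t^2/2}\big|\le C\,\frac{|t|^3}{\sqrt\Psi}e^{-t^2/4}+C|t|N^{-2d},\qquad|t|\le\rho/2 .
\]
Esseen's smoothing inequality \cite[Section~XVI.3]{Fe} now gives
\begin{equation}\label{eq:BE}
\sup_{v\in\mathbb R}\big|\Q_\theta(W-x\le v)-\Phi(v/s)\big|\le C\Big(\frac1{\sqrt\Psi}+\rho N^{-2d}+\frac1\rho\Big)\le\frac{C\ell^d}{\sqrt\Psi}.
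\end{equation}

For $a\ge0$ let $R(a):=\int_0^\infty e^{-av}\,d\Phi(v)=e^{a^2/2}(1-\Phi(a))$. Then $R(a)\asymp1/(1+a)$. Also $R(a)$ decreases and $aR(a)$ increases, so $R(s\theta)=R(x)(1+O(x/\sqrt\Psi))$. By \eqref{eq:Zreal}, \eqref{eq:BE} and integration by parts,
\begin{align*}
\Pp(x<W\le y)&=Z(\theta)e^{-\theta x}\,\E_\theta[e^{-\theta(W-x)};W>x]\\
&=e^{\Lambda(\theta)-\theta x}(1+O(N^{-d}))\Big(R(s\theta)+O\Big(\frac{\ell^d}{\sqrt\Psi}\Big)\Big)\\
&=T(x)\Big(1+O\Big(\frac{(1+x)\ell^d}{\sqrt\Psi}\Big)\Big).
\end{align*}
Finally, \eqref{eq:hyp} and \eqref{eq:Texp} show that $\Pp(W>y)/T(x)\le C(1+x)e^{-\eps y^2/4}\le N^{-d}$.
\end{proof}

\section{Proofs I: Locating the threshold}

Throughout this section $\Psi\ge\ell^{16d}$. By \eqref{eq:crude}, $\sigma|U|/g(U)\ge\sqrt\Psi/(2|U|^{d-1})$. Hence
\begin{equation}\label{eq:xlarge}
x_*\ge(\sqrt\Psi/2)^{1/(2d-1)}\ge\ell^4/2,\qquad \xm\ge\ell^{6}.
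\end{equation}
We now activate hyperedges under $\Pp$ itself. Let $b_k:=\sum_\Gamma p^{|U_\Gamma|}$, where the sum runs over connected families of $k$ hyperedges. The next proof adapts the classical way of counting lattice animals by percolation \cite{Ke}.

\begin{lemma}\label{lem:animals}
If $dk<x_*^2$, then $b_k\le N(2ed\sigma/x_*)^k$.
\end{lemma}

\begin{proof}
Take $\tau:=x_*/(2d\sigma)$. Let $\Gamma$ be connected with $|\Gamma|=k$. Since $|U_\Gamma|\le dk<x_*^2$, the definition of $x_*$ gives $\bar g(U_\Gamma)\le2g(U_\Gamma)\le2\sigma dk/x_*=k/\tau$. By \eqref{eq:cluster}, \eqref{eq:plant} and Jensen's inequality,
\[
\Pp(\Gamma\text{ is a cluster})\ge\lambda^kp^{|U_\Gamma|}e^{-\tau\bar g(U_\Gamma)}\ge(\tau/e)^kp^{|U_\Gamma|}.
\]
The left-hand sides sum to at most $N$.
\end{proof}

\begin{lemma}\label{lem:gauss}
If $\ell^3\le y\le\min\{x_*/(30d),\xm\}$, then $\Pp(W>y)\le\exp(-(1-1/\ell)y^2/2)$.
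\end{lemma}

\begin{proof}
Take $\tau:=y/\sigma$, $\eta:=y/\sqrt\Psi$ and $k_0:=\lfloor y^2\rfloor$. Since $\lambda\le2\tau$ and $4e^2<30$, Lemma~\ref{lem:animals} gives
\[
b_k\lambda^k\le Ne^{-k}\qquad\text{for }k\le k_0 .
\]
Let $\mathcal G$ be the event that no cluster has more than $k_0$ hyperedges. A larger cluster contains a connected family of exactly $k_0$ active hyperedges. Therefore
\begin{equation}\label{eq:split}
\Pp(W>y)\le Ne^{-k_0}+e^{-\tau\mu-y^2}\,\E[e^{\tau X};\mathcal G].
\end{equation}
The last expectation equals $\sum\lambda^{|\Gamma|}p^{|U_\Gamma|}$, summed over all $\Gamma\subset\Hh$ whose components have at most $k_0$ members. Separating the components of size one and dropping all other disjointness constraints,
\begin{equation}\label{eq:gas}
\log\E[e^{\tau X};\mathcal G]\le\log Y(\lambda)+\sum_{k=2}^{k_0}b_k\lambda^k,\qquad Y(\lambda):=\sum_{\mathcal M}(\lambda p^d)^{|\mathcal M|},
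\end{equation}
where $\mathcal M$ runs over the families of pairwise disjoint hyperedges.

Choose $\mathcal M$ at random with probability proportional to $(\lambda p^d)^{|\mathcal M|}$. The probability $\pi$ that $A\in\mathcal M$ does not depend on $A$. It equals $\lambda p^d$ times the probability that no member of $\mathcal M$ meets $A$. Two given hyperedges both lie in $\mathcal M$ with probability at most $(\lambda p^d)^2$. The first two Bonferroni inequalities give, in turn,
\[
\pi\ge\lambda p^d(1-\lambda\Delta_0),\qquad \pi\le\lambda p^d(1-\lambda\Delta_0+2\lambda^2\Delta_0^2).
\]
These bounds hold for every $\lambda>0$, and $(\log Y)'(\lambda)=|\Hh|\pi/\lambda$. Integrating, we get
\[
\log Y(\lambda)\le\lambda\mu-\lambda^2\mu\Delta_0/2+\lambda^3\mu\Delta_0^2 .
\]
By \eqref{eq:var}, $b_2=\mu(\Delta+\Delta_0-1)/2$. Since $\lambda-\lambda^2/2\le\tau$ and $\lambda=\tau(1+O(\eta))$,
\[
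\log Y(\lambda)+b_2\lambda^2\le\tau\mu+\frac{\lambda^2\sigma^2}2+\lambda^3\sigma^2\Delta=\tau\mu+\frac{y^2}2+O(\eta y^2).
\]
For the remaining terms, \eqref{eq:chain} gives $b_k\le\mu(2\Delta(dk)^d)^{k-1}$. Hence
\[
\sum_{k=3}^{2\ell}b_k\lambda^k=O(\eta\ell^{2d}y^2),\qquad\sum_{k=2\ell+1}^{k_0}b_k\lambda^k\le\sum_{k>2\ell}Ne^{-k}\le1 .
\]
Insert these bounds into \eqref{eq:gas} and \eqref{eq:split}, and use $\eta\le\ell^{-5d}$ and $y\ge\ell^3$.
\end{proof}

\begin{lemma}\label{lem:planting}
If $40\,x_*\log(1/p)\le x\le\sqrt\Psi/8$, then $\Pp(W>x)\ge e^{-x^2/4}$.
\end{lemma}

\begin{proof}
Let $U$ attain the minimum defining $x_*$, and put $j:=\lceil4\sigma x/g(U)\rceil$. Then $(j-1)g(U)\le4\sigma x\le\mu/2$. Let $U_1,\dots,U_j$ be the images of $U$ under independent uniformly random automorphisms of $\Hh$, and let $U'$ be their union.

A fixed hyperedge meets $U_i$ with probability $g_0(U)/\mu\le g(U)/\mu$. Counting only the hyperedges that meet exactly one $U_i$, we find
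\[
\E\,g(U')\ge j\,g(U)\Big(1-\frac{(j-1)g(U)}\mu\Big)\ge2\sigma x .
\]
Fix a realization with $g(U')\ge2\sigma x$. Its size satisfies
\[
|U'|\le|U|+\frac{4\sigma x|U|}{g(U)}\le x_*^2+4xx_*\le5xx_* .
\]
Since $X\le N^d$, we have $\Pp(W(\omega\cup U')>x)\ge\sigma x/N^d\ge N^{-d}$. By \eqref{eq:plant} and \eqref{eq:xlarge},
\[
\Pp(W>x)\ge p^{5xx_*}N^{-d}\ge e^{-x^2/8}N^{-d}\ge e^{-x^2/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We begin with (iii). Let $y:=\min\{x_*/(30d),\xm\}$, which is at least $2\ell^3$ by \eqref{eq:xlarge}. By Lemma~\ref{lem:gauss}, Theorem~\ref{thm:main} applies at $y$ with $\eps=1/2$. Thus $x_c\ge y/2$. The upper bound is trivial if $40x_*\log(1/p)>\xm$. Otherwise it follows from Lemma~\ref{lem:planting} and \eqref{eq:Texp}.

For (i), put $y:=(1-\eps/2)x_c$. Then $y\ge\ell^3$, by (iii) and \eqref{eq:xlarge}. By the definition of $x_c$ and by \eqref{eq:Texp},
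\[
\Pp(W>y)\le2T(y)\le\exp\big(-(1-C\ell^{-5d})y^2/2\big).
\]
So Theorem~\ref{thm:main} applies with $\eps/2$ in place of $\eps$. It gives \eqref{eq:exact} up to $(1-\eps/2)^2x_c\ge(1-\eps)x_c$.

For (ii), suppose that the inequality fails at some $y\in[(1+\eps)x_c,\xm]$. Then \eqref{eq:hyp} holds at $y$ with $\eps/4$ in place of $\eps$. Consequently $\Pp(W>x)\le2T(x)$ for all $x\le(1-\eps/4)y$. Since $(1-\eps/4)y\ge(1+\eps/2)x_c$, this contradicts the definition of $x_c$.
\end{proof}

\section{Proofs II: Subgraph counts and arithmetic progressions}

We use one result from extremal graph theory. Let $N_F(U)$ be the number of copies of $F$ in the graph with edge set $U\subset E(K_n)$, and put
\[
\phi_F(m):=\min\{m^{\alpha_F},\ m^{v_F-\alpha_F}n^{2\alpha_F-v_F}\}.
\]
Janson, Oleszkiewicz and Ruci\'nski \cite[Theorem~1.3]{JOR} proved that, for every fixed graph $F$ without isolated vertices,
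\begin{equation}\label{eq:JOR}
\max_{|U|\le m}N_F(U)\asymp\phi_F(m)\qquad\text{for } n\ge v_F\text{ and }e_F\le m\le\tbinom n2 .
\end{equation}
Recall also that $\alpha_F$ is a multiple of $1/2$ and that $v_F/2\le\alpha_F\le v_F-1$.

\begin{proof}[Proof of Theorem~\ref{thm:sub} and Remark~\ref{rem:dense}]
Let $V:=E(K_n)$, and let $\Hh$ consist of the edge sets of the copies of $H$. This family is edge-transitive, with $d=e_H$ and $\ell\asymp\log n$.

Each copy of $F$ lies in $\asymp n^{v_H-v_F}$ copies of $H$. Classifying the hyperedges by their intersection with $U$ and using \eqref{eq:g}, we obtain
\[
g(U)\asymp\mu\max_F\frac{N_F(U)}{\Psi_F}.
\]
Taking $U\in\Hh$ shows that $\Psi=\mu/\Delta\asymp\Pm$. Therefore
\begin{equation}\label{eq:xstar}
x_*\asymp\min_F\ \min_U\ \max\Big\{\sqrt{|U|},\ \frac{a_F|U|}{N_F(U)}\Big\}.
\end{equation}

The number $x_F^\circ\ge1$ is the solution of $\phi_F(x^2)=a_Fx$, and $\phi_F(m)/m$ is non-decreasing. If $|U|\le(x_F^\circ)^2$, then \eqref{eq:JOR} gives
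\[
\frac{a_F|U|}{N_F(U)}\ge c\,\frac{a_F(x_F^\circ)^2}{\phi_F((x_F^\circ)^2)}=c\,x_F^\circ .
\]
Otherwise $\sqrt{|U|}>x_F^\circ$. Hence $x_*\ge c\,x_H$.

For the converse, let $F_0$ minimize $\Psi_F$. Then $x_H\le x_{F_0}^\circ\le a_{F_0}=\sqrt{\Pm}\le n$. So in \eqref{eq:xstar} we may take the graph $F$ attaining $x_H$, and an extremal $U$ from \eqref{eq:JOR} with $m\asymp x_H^2$. This gives $x_*\le Cx_H$.

Remark~\ref{rem:dense} now follows from Theorem~\ref{thm:threshold}(i) and (iii). For the theorem, it remains to check that $\xm$ imposes no restriction. We claim that
\begin{equation}\label{eq:cap}
x_H\le\Pm^{1/3}+p\sqrt{\Pm}.
\end{equation}
Suppose first that $F_0$ has at least three vertices. Then $\alpha_{F_0}\ge3/2$, so the first term of $x_{F_0}^\circ$ is at most $\Pm^{1/4}$. The second term is at most $\Pm^{1/4}$ if $v_{F_0}-\alpha_{F_0}\ge3/2$. It is at most $\sqrt{\Pm}/n\le1$ if $v_{F_0}-\alpha_{F_0}=1$.

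Suppose next that $F_0$ is a single edge, so that $\Pm=n^2p$. The path $F$ with two edges is contained in $H$, and $x_F^\circ=\max\{n^{2/3}p^{1/2},np^{3/2}\}$. This proves \eqref{eq:cap}.

By \eqref{eq:cap} and the assumptions of the theorem, $40x_*\log(1/p)\le\xm$ for large $n$. Parts (i) and (iii) follow from Theorem~\ref{thm:threshold}. Part (ii) follows from Theorem~\ref{thm:threshold}(ii) for $x\le\xm$ and from Lemma~\ref{lem:planting} for $x\ge\xm$, because $1-\Phi(x)\le e^{-x^2/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:zone}]
We first bound $\kappa_3$ from below. Put $q:=1-p$ and expand
\[
X-\mu=\sum_{S\ne\emptyset}w_S\prod_{i\in S}(\xi_{\{i\}}-p),\qquad w_S:=\sum_{A\supset S}p^{d-|S|}\ge0 .
\]
All moments of $\xi_{\{i\}}-p$ are non-negative, and the third equals $pq(q-p)$. For $p\le1/4$, keeping only the diagonal terms gives
\[
\E(X-\mu)^3\ge2^{-d}\sum_Sw_S^3(pq)^{|S|}.
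\]
We have $\sum_Sw_S^2(pq)^{|S|}=\sigma^2$ and $\sum_Sw_S(pq)^{|S|}\le2^d\mu$. By the Cauchy--Schwarz inequality, $\E(X-\mu)^3\ge4^{-d}\sigma^4/\mu$, that is, $\kappa_3\ge4^{-d}/\sqrt\Psi$.

By \eqref{eq:Texp}, it follows that
\[
\log\frac{T(x)}{1-\Phi(x)}\asymp\frac{x^3}{\sqrt{\Pm}}\qquad\text{for }0<x\le\xm .
\]
If $x_n<x_c$ for all large $n$, Theorem~\ref{thm:sub}(i) shows that the ratio in the corollary tends to $1$ exactly when $x_n^3/\sqrt{\Pm}\to0$. Along any subsequence with $x_n>x_c$, the ratio tends to infinity by Theorem~\ref{thm:sub}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AP}]
Let $\Hh$ be the family of $k$-term progressions in $\mathbb Z/N\mathbb Z$. The invertible affine maps act transitively on it. Each site lies in $\asymp N$ progressions, and each pair of sites lies in at most $k^2$. Hence
\[
\mu\asymp N^2p^k,\qquad\Delta\asymp1+Np^{k-1},\qquad\Psi\asymp\min\{Np,N^2p^k\},
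\]
and $g(U)\le C(|U|Np^{k-1}+|U|^2)$. The assumptions give $\Psi\ge c(\log N)^{20k}$.

Since $cN^3p^{2k-1}\le\sigma^2\le C(Np)^3$, we have $\sigma/(Np^{k-1})\ge c\sqrt{Np}\ge c\,\sigma^{1/3}$. Therefore
\[
x_*\ge c\,\min_{m\ge1}\max\big\{\sqrt m,\ \min\{\sigma^{1/3},\sigma/m\}\big\}\ge c\,\sigma^{1/3}.
\]
An interval of length $m=\lceil\sigma^{2/3}\rceil\le N$ contains at least $cm^2$ progressions, so $x_*\le C\sigma^{1/3}$.

Distinguishing whether or not $Np^{k-1}\ge1$, we find
\[
\sigma^{1/3}/\sqrt\Psi\le C\max\{p^{1/3},\Psi^{-1/3}\}\le C(\log N)^{-20k/3}.
\]
Thus $40x_*\log(1/p)\le\xm$ for large $N$. Theorem~\ref{thm:threshold} and Lemma~\ref{lem:planting} complete the proof as before.
\end{proof}

\end{document}
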